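# Search degrees of freedom from a single derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tibshirani's exact formula for the degrees of freedom of best subset selection with orthogonal predictors. If the model size is subtracted before integrating, each coordinate contributes the integral of one exact derivative over a bounded interval, and the formula is read off at the endpoints. No Stein lemma, truncated moment or limit at infinity is needed. A separate section explains this derivative geometrically and extends the result to arbitrary predictors.

## 1. The theorem and its known proofs

Let $y\sim N(\mu,\sigma^2I_n)$ with $\mu\in\mathbb R^n$ and $\sigma>0$. Fix $X\in\mathbb R^{n\times p}$ and $\lambda\ge0$. Best subset selection is any measurable choice of

$$
\hat\beta(y)\in\operatorname*{argmin}_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|^2+\lambda\|\beta\|_0. \tag{1}
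$$

Write $\mathcal A=\operatorname{supp}\hat\beta$. The degrees of freedom of the fit is

$$
\mathrm{df}=\frac1{\sigma^2}\sum_{j=1}^n\operatorname{Cov}\big((X\hat\beta)_j,y_j\big)
=\frac1{\sigma^2}\,\mathbb E\langle X\hat\beta,\,y-\mu\rangle .
$$

The excess $\mathrm{df}-\mathbb E|\mathcal A|$ is called the *search degrees of freedom*. Let $\phi$ be the standard normal density.

**Theorem 1** (Tibshirani [1, Theorem 2]). *If $X^TX=I$, then for all $\mu\in\mathbb R^n$, $\sigma>0$ and $\lambda\ge0$,*

$$
\mathrm{df}=\mathbb E|\mathcal A|+\frac{\sqrt{2\lambda}}{\sigma}\sum_{i=1}^p
\left[\phi\!\left(\frac{\sqrt{2\lambda}-(X^T\mu)_i}{\sigma}\right)
+\phi\!\left(\frac{\sqrt{2\lambda}+(X^T\mu)_i}{\sigma}\right)\right].
$$

### Previous proofs

For orthogonal $X$, the solution of (1) is hard thresholding of $X^Ty$. As [1] notes, the formula for hard thresholding had appeared in Mazumder, Friedman and Hastie [2] and in Deledalle, Peyré and Fadili [3]. The following derivations are available.

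| Source | What the calculation uses |
|---|---|
| Tibshirani [1, Appendix A.1] | Four truncated Gaussian moment identities, followed by cancellation |
| Tibshirani [1, §5.1] | An extension of Stein's lemma to functions with jumps |
| Deledalle, Peyré and Fadili [3], from an identity they credit to Jansen | A split into soft thresholding and a step function, Stein's lemma for the first part, and two tail integrals for the second |
| Mikkelsen and Hansen [4, Example 3.1], for $X=I$ | Two integrations by parts on half-lines, giving two remaining integrals and four boundary terms, two of them limits at infinity |

The last is the simplest earlier proof I know.

### What is new

The proofs in the table compute $\mathrm{df}$ and then recognize $\mathbb E|\mathcal A|$ inside the answer. We subtract $|\mathcal A|$ first. The resulting integrand has mean zero, so its integral over the two tails can be replaced by an integral over the bounded interval between them. One application of the fundamental theorem of calculus finishes the proof, and its two endpoint values are the two terms in the theorem.

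The product rule we use also underlies the integrations by parts in [4]. Since that proof is already short, the saving is modest: the separate treatment of two tails, the limits at infinity and the remaining integrals all disappear.

Section 2 is the entire proof of Theorem 1. Section 3 is a supplement, which proves a geometric formula for arbitrary $X$.

## 2. Proof of Theorem 1

Put $t=\sqrt{2\lambda}$, $z=X^Ty$ and $m=X^T\mu$. Then $z_i\sim N(m_i,\sigma^2)$; call its density $g_i$. Up to a term not involving $\beta$, the criterion (1) is

$$
\sum_{i=1}^p\Big[\tfrac12(z_i-\beta_i)^2+\lambda\mathbf 1\{\beta_i\ne0\}\Big].
$$

Dropping coordinate $i$ costs $z_i^2/2$, while keeping it at its best value $\beta_i=z_i$ costs $\lambda=t^2/2$. So $\hat\beta_i=z_i\mathbf 1\{|z_i|>t\}$ almost surely. Since $\langle X\hat\beta,y-\mu\rangle=\langle\hat\beta,z-m\rangle$,

$$
\mathrm{df}-\mathbb E|\mathcal A|=\sum_{i=1}^p\int_{|x|>t}w_i(x)g_i(x)\,dx,
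\qquad w_i(x)=\frac{x(x-m_i)}{\sigma^2}-1 .
$$

We have $\int_{\mathbb R}w_ig_i=\operatorname{Var}(z_i)/\sigma^2-1=0$, and differentiation gives $(xg_i)'=-w_ig_i$. Therefore

$$
\int_{|x|>t}w_ig_i=-\int_{-t}^{t}w_ig_i=\Big[xg_i(x)\Big]_{-t}^{t}
=\frac t\sigma\left[\phi\!\left(\frac{t-m_i}\sigma\right)+\phi\!\left(\frac{t+m_i}\sigma\right)\right].
$$

Summing over $i$ proves the theorem. $\qquad\blacksquare$

*Remark.* For orthogonal $X$, least squares on the lasso active set is hard thresholding at $t=\lambda$. The same calculation therefore proves the relaxed lasso formula [1, Theorem 3].

## 3. The meaning of the derivative, and arbitrary predictors

The derivative used above can also be written as

$$
(xg_i(x))'=\frac{\partial}{\partial c}\big[c\,g_i(cx)\big]\Big|_{c=1}.
$$

It measures how Gaussian mass changes when a coordinate is stretched. This suggests stretching the data along the selected predictors, which makes sense without orthogonality.

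In this section $X$ is arbitrary and $\lambda>0$. Write $f(x)=X\hat\beta(x)$ for the fit at a data vector $x$. For $\varepsilon\ge0$, define the stretching map and the *gap* that it leaves uncovered:

$$
T_\varepsilon(x)=x+\varepsilon f(x),\qquad G_\varepsilon=\mathbb R^n\setminus T_\varepsilon(\mathbb R^n).
$$

The set $G_\varepsilon$ does not depend on $\mu$ or $\sigma$.

**Theorem 2.** *For every $X$ and every $\lambda>0$,*

$$
\mathrm{df}-\mathbb E|\mathcal A|=\lim_{\varepsilon\downarrow0}\frac{\mathbb P(y\in G_\varepsilon)}{\varepsilon}. \tag{2}
$$

**Corollary 3.** *If $X\neq0$ and $\lambda>0$, then $\mathrm{df}>\mathbb E|\mathcal A|$ for all $\mu$ and $\sigma$.*

The inequality is known. Mikkelsen and Hansen [4, Theorem 2.4 and §5] obtain it from a boundary integral, using Hausdorff measure and a generalized Gauss–Green theorem; see also Tibshirani and Rosset [5]. Hansen and Sokol [6] prove nonnegativity of the search degrees of freedom in the constrained problem, using distributional derivatives of a convex function. I have not seen formula (2) elsewhere. Its proof needs only linear changes of variables and dominated convergence, with no information about the boundaries between selected models.

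The ingredients are classical. Adding the identity to a monotone map goes back to Minty [7]. Differentiating a Gaussian change of variables is a standard device in Malliavin calculus, associated with Bismut [8]. A global dilation is used in [4, §3] to differentiate in $\lambda$.

**Proof of Theorem 2.** Let $u,u'$ be any optimal fits at data vectors $x,x'$. Compare each minimizer with the other in (1) and add the two inequalities. The penalties cancel, leaving

$$
\langle u-u',\,x-x'\rangle\ge0. \tag{3}
$$

Thus $\langle T_\varepsilon(x)-T_\varepsilon(x'),x-x'\rangle\ge\|x-x'\|^2$, so $T_\varepsilon$ is injective.

The finitely many measurable sets $U_A=\{x:\mathcal A(x)=A\}$ partition $\mathbb R^n$. On $U_A$, optimality gives $f(x)=P_Ax$, where $P_A$ is the orthogonal projection onto the span of the columns indexed by $A$. These columns are independent, since otherwise the same fit could be had with a smaller penalty. So on $U_A$ the map $T_\varepsilon$ equals the invertible linear map $I+\varepsilon P_A$, whose determinant is $(1+\varepsilon)^{|A|}$.

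The images $T_\varepsilon(U_A)$ are therefore measurable and disjoint. Let $g$ be the density of $y$. Changing variables on each image and summing gives

$$
1-\mathbb P(y\in G_\varepsilon)=\int_{\mathbb R^n}(1+\varepsilon)^{|\mathcal A(x)|}\,g\big(x+\varepsilon f(x)\big)\,dx. \tag{4}
$$

For $0\le\varepsilon\le1$ we have $\|f(x)\|\le\|x\|\le\|T_\varepsilon(x)\|\le2\|x\|$. Hence the $\varepsilon$-derivative of the integrand is bounded in absolute value by $C(1+\|x\|^2)e^{-\|x\|^2/(4\sigma^2)}$, with $C$ independent of $x$ and $\varepsilon$. We may therefore differentiate under the integral. The right derivative of (4) at $0$ is

$$
\int_{\mathbb R^n}\left(|\mathcal A(x)|-\frac{\langle f(x),x-\mu\rangle}{\sigma^2}\right)g(x)\,dx=\mathbb E|\mathcal A|-\mathrm{df}.
$$

Since $G_0=\varnothing$, this proves (2). $\qquad\blacksquare$

**The orthogonal case.** When $X^TX=I$, the map $T_\varepsilon$ multiplies each selected $z_i$ by $1+\varepsilon$. It fixes the other $z_i$ and the component orthogonal to the columns of $X$. Up to a null set, the gap is the union of the $p$ independent events

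$$
t<|z_i|<(1+\varepsilon)t .
$$

The $i$th has probability $\varepsilon t\,[g_i(t)+g_i(-t)]+o(\varepsilon)$, so (2) recovers the formula of Theorem 1. Each of its terms is the speed $t$ at which a gap opens, multiplied by the density where it opens.

**Proof of Corollary 3.** Write $s(\mu,\sigma)=\mathrm{df}-\mathbb E|\mathcal A|$. We first find one mean and variance with $s>0$. The idea that degrees of freedom blows up at a tie as the noise vanishes appears in Janson, Fithian and Hastie [9].

Let $b$ be a nonzero column of $X$. The continuous function

$$
c\longmapsto\max_{A\ne\varnothing}\Big(\tfrac12\|P_A(cb)\|^2-\lambda|A|\Big)
$$

is negative at $0$ and tends to infinity, so it vanishes at some $c>0$. Put $a=cb$ and $v=P_Aa$ for a maximizing $A$. Both $0$ and $v$ are optimal fits at $a$, and $\|v\|^2=2\lambda|A|>0$.

For $\xi\sim N(0,I_n)$ and $\tau>0$, inequality (3) gives $\langle f(a+\tau\xi),\xi\rangle\ge\max\{0,\langle v,\xi\rangle\}$. Taking expectations,

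$$
s(a,\tau)\ge\frac{\|v\|}{\tau\sqrt{2\pi}}-p .
$$

Now let $\mu$ and $\sigma$ be given, and choose $\tau<\sigma$ small enough that the right side is positive. Because $\tau<\sigma$, the density of $N(a,\tau^2I_n)$ is at most a constant $K$ times that of $N(\mu,\sigma^2I_n)$. Integrating this bound over $G_\varepsilon$ and applying (2) gives

$$
0<s(a,\tau)\le K\,s(\mu,\sigma).\qquad\blacksquare
$$

## References

1. R. J. Tibshirani, Degrees of freedom and model search, *Statistica Sinica* 25 (2015), 1265–1296. arXiv:1402.1920. Numbering follows the arXiv version.
2. R. Mazumder, J. H. Friedman and T. Hastie, SparseNet: coordinate descent with nonconvex penalties, *J. Amer. Statist. Assoc.* 106 (2011), 1125–1138.
3. C.-A. Deledalle, G. Peyré and J. Fadili, Stein COnsistent Risk Estimator (SCORE) for hard thresholding, arXiv:1301.5874 (2013).
4. F. R. Mikkelsen and N. R. Hansen, Degrees of freedom for piecewise Lipschitz estimators, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018), 819–841. arXiv:1601.03524.
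5. R. J. Tibshirani and S. Rosset, Excess optimism: how biased is the apparent error of an estimator tuned by SURE?, *J. Amer. Statist. Assoc.* 114 (2019), 697–712. arXiv:1612.09415.
6. N. R. Hansen and A. Sokol, Degrees of freedom for nonlinear least squares estimation, arXiv:1402.2997 (2014).
7. G. J. Minty, Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.* 29 (1962), 341–346.
8. J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions, *Z. Wahrsch. Verw. Gebiete* 56 (1981), 469–505.
9. L. Janson, W. Fithian and T. Hastie, Effective degrees of freedom: a flawed metaphor, *Biometrika* 102 (2015), 479–485.
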